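# Range, scaling and sign of the spin-rotation coupling in Feshbach molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triplet structure of $p$-wave Feshbach resonances in $^6$Li-$^{133}$Cs has been described by a spin-rotation term with a constant parameter $\gamma$ of unknown sign. We derive the coupling between two distant atoms to all orders in the atomic spin-orbit interaction and find that $\gamma$ falls off as $R^{-6}$. Near threshold the coupling therefore reduces to a single spin precession angle $\phi$, common to all vibrational levels and partial waves. A closed formula reproduces the observations on all five resonances with $|\phi|=1.11(6)\times10^{-4}$. The effective $\gamma$ grows as the cube root of the binding energy, and we predict that it exceeds the published value by factors of 2.7 and 4.1 in the next two vibrational levels. We show that the coupling is positive at long range and prove a positivity theorem for overlapping atoms in a mean-field model. This leads to a testable assignment of the $m_N=\pm1$ components.

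---

The electron spin of a $\Sigma$-state molecule is weakly coupled to the rotation of the nuclei. Kramers traced this spin-rotation (*sr*) coupling to the magnetic field of the moving charges, and Van Vleck to the joint action of the Coriolis and spin-orbit (*so*) interactions [1]. The second mechanism dominates unless the molecule is very light. It has been worked out for alkali atoms deformed by collisions with noble gases [2], interpreted as the adiabatic rotation of an effective spin [3], and recently treated by phase-space methods for small radicals [4].

What becomes of this coupling in a molecule that is barely bound? The spin-spin (*ss*) interaction splits a $p$-wave Feshbach resonance (FR) according to $|m_N|$, where $m_N$ is the projection of the pair rotation $\mathbf N$ on the magnetic field [5]. Zhu *et al.* [6] resolved a further splitting of $m_N=\pm1$ in $^6$Li-$^{133}$Cs. They fitted it in a coupled-channel (cc) calculation with the operator $\gamma\,\mathbf S\cdot\mathbf N/(2\mu R^2)$ and obtained $|\gamma|=0.566(50)\times10^{-3}$. Here $\mathbf S$ is the total electron spin, $\mu$ the reduced mass and $R$ the internuclear distance. Their long-range estimate, with terms in $R^{-1}$ and $R^{-6}$, was far too small, from which they inferred a short-range origin [7]. The fit nevertheless kept $\gamma$ constant, and both its sign and its extrapolation to other levels were left open.

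In this Letter we derive the long-range form of the coupling and use it to replace the constant $\gamma$ by a short-range phase. This gives the splitting of the FRs in closed form and fixes the *sr* structure of the other near-threshold levels. The magnitude of the phase is taken from one published measurement. Its sign for the real Li-Cs molecule is a prediction, since our short-range proof holds within a model. We use atomic units, and all numbers are direct evaluations of the formulas given.

Slow nuclear motion adds the term $-i\langle\psi_\alpha|\partial_t\psi_{\alpha'}\rangle$ to the Hamiltonian of the four electronic states $\psi_\alpha(\mathbf R)$ that dissociate to two $^2S_{1/2}$ atoms. We label these states by effective spins $\mathbf s_1$ (Cs) and $\mathbf s_2$ (Li). The term is linear in the relative velocity, so time-reversal symmetry requires it to be linear in the spins. The only axial vector linear in the velocity is $\mathbf N$. Its general form is thus

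$$
H_{sr}=\frac{[\gamma_1(R)\,\mathbf s_1+\gamma_2(R)\,\mathbf s_2]\cdot\mathbf N}{2\mu R^2}. \tag{1}
$$

Within the triplet state this is the operator of Ref. [6], with $\gamma(R)=(\gamma_1+\gamma_2)/2$.

For atoms that do not overlap, $\gamma_1$ can be found exactly at second order in their Coulomb interaction $V$. Let $P_{ab}$ project on a pair of excited fine-structure levels $a,b$ with total excitation energy $\Delta_{ab}$. Inserting the normalized perturbed states gives

$$
H_{sr}=-\frac i2\sum_{ab}\frac{VP_{ab}\dot V-\dot VP_{ab}V}{\Delta_{ab}^2},\qquad \dot V=-i[\boldsymbol\omega\cdot\mathbf J,V], \tag{2}
$$

where $\boldsymbol\omega=\mathbf N/(\mu R^2)$ and $\mathbf J$ is the sum of the internal angular momenta of the atoms.

Each level $a$ is reached from the ground doublet by electric multipole operators $M_{lm}$ of a single rank $l$, with $j_a=l\pm\frac12$. The states $M_{lm}|m_s\rangle$ transform as the product of an angular momentum $\mathbf l$ and the spin. Hence $M_{lm}^\dagger P_aM_{lm'}$ is proportional to the projector on $j_a$ in that product space, that is, to $(1-2\,\mathbf l\cdot\mathbf s_1/\kappa_a)_{mm'}$. The Dirac quantum number is $\kappa_a=l$ for $j_a=l-\frac12$ and $\kappa_a=-l-1$ for $j_a=l+\frac12$. The same holds for level $b$ with rank $l'$.

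In $V$ the two multipoles are coupled to the maximal rank $\Lambda=l+l'$, with zero projection on the molecular axis. The commutator with $\mathbf J$ acts on this tensor as $\boldsymbol\Lambda=\mathbf l+\mathbf l'$. Equation (2) is therefore the Hermitian part of

$$
-\sum_{ab}n_{ab}\,\langle\Lambda0|\Big(1-\frac{2\,\mathbf l\cdot\mathbf s_1}{\kappa_a}\Big)\Big(1-\frac{2\,\mathbf l'\cdot\mathbf s_2}{\kappa_b}\Big)\,\boldsymbol\omega\cdot\boldsymbol\Lambda\,|\Lambda0\rangle ,
$$

where $n_{ab}(R)\propto R^{-2\Lambda-2}$ is the spin-averaged probability with which the pair is admixed. Products of one or three orbital angular momenta have no real expectation value in $|\Lambda0\rangle$, by time reversal, and drop out. In the other terms the projection theorem replaces $\mathbf l$ by $(l/\Lambda)\boldsymbol\Lambda$. The square of a transverse component of $\boldsymbol\Lambda$ averages to $\Lambda(\Lambda+1)/2$, so that

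$$
\gamma_1(R)=2\sum_{ab}\frac{l\,(l+l'+1)}{\kappa_a}\,n_{ab}(R), \tag{3}
$$

and likewise for $\gamma_2$. This result contains all multipoles and all orders of the atomic *so* interaction.

For the leading dipole term $n_{ab}=d_a^2d_b^2/(6\Delta_{ab}^2R^6)$, with reduced matrix elements $d_a$ and $d_b$. Thus

$$
\gamma(R)\to\frac{\gamma_6}{R^6},\qquad \gamma_6=\frac12\sum_{ab}\frac{d_a^2d_b^2}{\Delta_{ab}^2}\Big(\frac1{\kappa_a}+\frac1{\kappa_b}\Big). \tag{4}
$$

For Li we keep the $2p$ doublet, with energy $0.06791$, $\sum d_b^2=33.0$ [8] and negligible fine structure. The Cs $6p_{1/2}$ and $6p_{3/2}$ levels have energies $0.050932$ and $0.053456$, with $d_a=4.5057$ and $6.3398$ [9]. They contribute $73.1$ to $\sum_ad_a^2/(\kappa_a\Delta_{ab}^2)$, while $7p$ gives $-3.1$ and $8p$ to $12p$ give $-0.9$. The result is $\gamma_6\approx+1.14\times10^3$.

There is no $R^{-1}$ term. The one in Ref. [7] comes from the magnetic field of a moving ionic core, which is cancelled by the valence electron travelling with that core. A neutral $j=\frac12$ atom has no static electric multipoles, so the direct magnetic coupling acts only through fluctuations. It changes $\gamma_6$ by an amount of order $\alpha^2C_6\approx0.2$, where $\alpha$ is the fine-structure constant. Retardation is unimportant at the distances considered here.

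The fast decay in Eq. (4) determines how the coupling acts near threshold. Let $p(R)=\sqrt{-2\mu V_t(R)}$ be the zero-energy momentum in the triplet potential, and $R_i$ the inner turning point. A small potential $\delta V$ changes the semiclassical phase by $-\int\mu\,\delta V\,dR/p$. For Eq. (1) this change is $-\frac12\phi\,\mathbf S\cdot\mathbf N$, with

$$
\phi=\int_{R_i}^\infty\frac{\gamma(R)}{p(R)\,R^2}\,dR . \tag{5}
$$

Classically, $N\phi$ is the angle by which the spin precesses about $\mathbf N$ in one collision.

At large distance $p=\beta^2/R^3$, with $\beta=(2\mu C_6)^{1/4}=89.55$ for $C_6=3065$ [10]. A constant $\gamma$ would make the integral diverge. With Eq. (4) it converges, and the part beyond $R_0=20$ is $\gamma_6/(4\beta^2R_0^4)=2\times10^{-7}$, or 0.2% of the value found below. The angle is thus accumulated where the potential far exceeds the binding, hyperfine and centrifugal energies, and it is independent of them.

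The part of Eq. (1) proportional to $\mathbf s_1-\mathbf s_2$ connects singlet and triplet waves. Their product oscillates wherever exchange separates the two potentials, so this part vanishes at leading semiclassical order. Farther out it is as small as the tail just evaluated, and we omit it.

To relate $\phi$ to the FRs we use quantum-defect theory with a frame transformation [11], which has been applied to the Li-Cs resonance positions in Ref. [12]. Consider a channel whose threshold lies an energy $E$ above the state. Well inside the outer turning point, the decaying solution is proportional to $p^{-1/2}\sin[\int_R^\infty p\,dR+\frac\pi4-F(E)]$. At threshold the Bessel-function solution of the $C_6$ potential gives $F(0)=(2N+1)\pi/8$.

Away from threshold we set $\nu=(E/E_6)^{1/3}$, with $E_6=1/(2\mu\beta^2)=h\times39.11$ MHz. Expanding the WKB phase to first order in the centrifugal and $C_8$ terms gives

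$$
F(E)=\frac32I_4\,\nu+\frac{I_2}{2\nu}\Big[N(N+1)+\frac7{12}\Big]-\frac{I_{-4}\,C_8}{2C_6\beta^2}\,\nu^2 . \tag{6}
$$

Here $I_k=\int_0^1t^{k-1}(1-t^6)^{-1/2}dt$, continued analytically in $k$, so that $I_4=0.43118$ and $I_2=4I_{-4}=0.70109$. The constant $7/12$ comes from the second-order WKB phase $-\frac1{24}\partial_\epsilon\int V_t''(\epsilon-V_t)^{-1/2}dR$ [13], taken at $\epsilon=-E$ in units of $\beta$ and $E_6$. It equals $-7I_{-4}/(6\nu)$. For $N=1$ and $C_8=3.21\times10^5$ [10],

$$F=0.64678\,\nu+0.9056/\nu-0.001145\,\nu^2 .$$

The regular singlet and triplet solutions have the same form, with constants $F_s$ and $F_t$ in place of $F(E)$. These follow from the scattering lengths through $a=0.47799\,\beta\,[1+\cot(F-\frac\pi8)]$ [14]. The values $a_s=30.147$ and $a_t=-34.97$ [7] give $F_s=2.2510$ and $F_t=3.0312$. As a check, $F(E)=F_t$ places the last triplet $N=1$ level at 3.34 GHz, compared with 3.4 GHz in Ref. [7].

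We now match the two sets of solutions. Put $\chi=\int_R^\infty p\,dR+\frac\pi4-F_t$, and let $Y$ be diagonal in the atomic channels $j$, with entries $Y_j=\cot[F_t-F(E_j)]$. Every decaying solution is proportional to $(\cos\chi+Y\sin\chi)|w\rangle$ for some spin vector $|w\rangle$.

The regular solutions are proportional to $\sin(\chi+\eta)$. For the singlet $\eta=F_t-F_s$. For the triplet $\eta=\frac12\phi S_zm_N$, because at high field only the part of $\mathbf S\cdot\mathbf N$ diagonal in $m_N$ acts in first order. Comparing the coefficients of $\cos\chi$ and $\sin\chi$ gives $|w\rangle=\tan\eta\;Y|w\rangle$.

Near 700 G the Li nuclear projection $m_I$ is almost conserved. Each block of channels then contains just one singlet state $|0\rangle$. To first order in $\phi$, the triplet components of the matching condition give $|w\rangle=(1+\frac12\phi\,m_NS_zY)|0\rangle$. The singlet component then gives

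$$
W+\tfrac12\phi\,m_NQ=\cot(F_t-F_s),\qquad W=\langle0|Y|0\rangle,\quad Q=\langle0|YS_zY|0\rangle . \tag{7}
$$

The two components of a FR are therefore separated in magnetic field by

$$
\delta_{sr}=B_{-1}-B_{+1}=\phi\,\frac{Q}{dW/dB}. \tag{8}
$$

A block consists of Li$\uparrow$ with Cs$|f,m\rangle$ and Li$\downarrow$ with Cs$|f,m+1\rangle$, for $f=3,4$. The probability that the Cs electron spin points up in $|3,m\rangle$ is

$$q_m=\frac12\Big[1-\frac{m/4+X}{\sqrt{1+mX/2+X^2}}\Big],\qquad X=\frac{B}{3279\ \mathrm G},$$

which also gives $q_4=0$. Inserting $|0\rangle=(|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle)/\sqrt2$ yields

$$
\begin{aligned}
2W&=(1-q_m)Y_{\uparrow3}+q_mY_{\uparrow4}+q_{m+1}Y_{\downarrow3}+(1-q_{m+1})Y_{\downarrow4},\\
2Q&=q_m(1-q_m)(Y_{\uparrow3}-Y_{\uparrow4})^2-q_{m+1}(1-q_{m+1})(Y_{\downarrow3}-Y_{\downarrow4})^2 .
\end{aligned} \tag{9}
$$

The energies $E_j$ are Breit-Rabi thresholds [15], measured from the entrance channel.

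**TABLE I.** Equations (8) and (9) evaluated at the observed resonance fields. The entrance channel is Li$|1/2,m_f\rangle\oplus$Cs$|3,3\rangle$. The last two rows are from Ref. [6] and refer to a temperature of 430 nK.

| $B$ (G) | 662.8 | 713.6 | 658.1 | 708.7 | 764.2 |
|---|---|---|---|---|---|
| Entrance $m_f$ | +1/2 | +1/2 | −1/2 | −1/2 | −1/2 |
| Block $(m_I,m)$ | (1, 2) | (0, 3) | (1, 1) | (0, 2) | (−1, 3) |
| $E_{\uparrow3}$, $E_{\uparrow4}$ (GHz) | 2.220, 12.47 | 2.088, 12.86 | 2.342, 12.16 | 2.215, 12.55 | 2.077, 12.97 |
| $E_{\downarrow3}$, $E_{\downarrow4}$ (GHz) | 0, 10.66 | none, 11.06 | 0.127, 10.37 | 0, 10.76 | none, 11.20 |
| $q_m$, $q_{m+1}$ | 0.185, 0.089 | 0.087, 0 | 0.289, 0.186 | 0.181, 0.087 | 0.085, 0 |
| $Y_{\uparrow3}$, $Y_{\uparrow4}$ | 2.951, −0.105 | 2.566, −0.061 | 3.389, −0.140 | 2.934, −0.096 | 2.539, −0.049 |
| $Y_{\downarrow3}$, $Y_{\downarrow4}$ | −0.290, −0.328 | none, −0.275 | 0.11, −0.369 | −0.290, −0.314 | none, −0.257 |
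| $W$ | 1.030 | 1.031 | 1.044 | 1.036 | 1.031 |
| $dW/dB$ (kG$^{-1}$) | 4.35 | 3.58 | 5.20 | 4.31 | 3.53 |
| $Q$ | 0.704 | 0.275 | 1.262 | 0.681 | 0.261 |
| $\delta_{sr}$, Eq. (8) (mG) | 18 (input) | 8.5 | 27 | 17.6 | 8.2 |
| $\delta_{sr}$, measured (mG) | 20(6) | unresolved | 24(14) | 20(4) | unresolved |
| $\delta_{sr}$, cc fit (mG) | 17 | 9 | 25 | 17 | 10 |

Table I first provides a test with no adjusted parameter. Equation (7) requires $W\approx\cot(F_t-F_s)=1.011$ on resonance. The deviations correspond to 5–7 G, less than 1% of the resonance fields.

To fix $\phi$ we use the splitting of the 663-G resonance extrapolated to zero temperature, 18(1) mG [7], since this is the limit that Eq. (8) describes. With $Q/(dW/dB)=162$ G we find

$$
|\phi|=1.11(6)\times10^{-4}, \tag{10}
$$

where the uncertainty is experimental. The splittings at 658 G and 709 G then agree with the measurements. Those at 714 G and 764 G lie below the observed linewidth of about 10 mG, consistent with their being unresolved.

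The omitted effects are small. Couplings of rank two in the molecular axis, including the *ss* interaction and the anisotropy of the electron $g$ tensor, shift $m_N=\pm1$ equally in first order. In second order the *ss* interaction contributes roughly $(1\ \mathrm{MHz})^2/(1\ \mathrm{GHz})=1$ kHz, against a splitting of 55 kHz at 663 G. Hyperfine mixing in Li changes $\langle S_z\rangle\approx q_m$ by about 0.003. The channel at 0.127 GHz is too close to threshold for Eq. (6) to be accurate, but it affects $Q$ and $dW/dB$ only at the 1% level. We estimate the model uncertainty of Eq. (10) at about 5%.

The same angle governs the other levels. A pure triplet level obeys $F(E)=F_t-\frac12\phi\,\mathbf S\cdot\mathbf N$ modulo $\pi$. Its energy therefore shifts by $\phi\,\mathbf S\cdot\mathbf N/(2F')$, where $F'=dF/dE$. By Eq. (6) its rotational constant is $B_v=I_2/(2\nu F')$. Writing the shift as $\gamma_vB_v\,\mathbf S\cdot\mathbf N$ gives

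$$
\gamma_v=\frac{\phi\,\nu}{I_2}=1.43\,\phi\,\Big(\frac{E}{E_6}\Big)^{1/3}. \tag{11}
$$

This near-dissociation law, of the type introduced by LeRoy and Bernstein [16], holds for any alkali pair when $E$ is well above $E_6$ and well below the potential depth. Since $\gamma(R)$ is an electronic property, Eq. (5) also gives the isotope scaling $\phi\propto\mu^{-1/2}$. For $^7$Li-$^{133}$Cs we obtain $|\phi|=1.03(6)\times10^{-4}$.

The dominant closed channels of all five FRs have $\nu$ between 3.76 and 3.91. There Eq. (11) gives $|\gamma_v|=0.61(3)\times10^{-3}$, in agreement with Ref. [6]. A constant $\gamma$ was adequate because the data probe essentially one binding energy.

The last three triplet levels with $N=1$ are bound by 3.3, 34 and 124 GHz. For them we predict $|\gamma_v|=0.70$, $1.5$ and $2.3\times10^{-3}$. In the spin-stretched states the $m_N=\pm1$ components are split by $|\phi|/F'=0.43$, $1.9$ and $4.6$ MHz, with an estimated accuracy of 10%. The constant $\gamma$ would give 0.35, 0.72 and 1.1 MHz.

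The sign of $\phi$ depends on $\gamma(R)$ where the atoms overlap and Eq. (3) no longer applies. We describe this region by two valence electrons in real $\sigma$ orbitals $\psi_i$, with energies $\varepsilon_i$, of the Hamiltonian

$$h=-\tfrac12\nabla^2+v_1(r)+v_2(r_2),\qquad r_2=|\mathbf r-R\hat{\mathbf z}| .$$

The local pseudopotentials $v_1$ and $v_2$ are smooth and bounded. Atom 1 carries the *so* interaction $\xi(r)\,\mathbf l\cdot\mathbf s$, with $\xi\ge0$ and not identically zero.

*Theorem.* Suppose that (i) $v_2$ is monotonic and not constant, (ii) both $\varepsilon_i$ lie below all levels of $\pi$ symmetry, and (iii) neither orbital changes sign in the region where $v_2'\neq0$. Then $\gamma(R)>0$ to first order in $\xi$, however strong the interaction between the atoms.

*Proof.* We work in the rest frame of atom 1, with atom 2 rotating about the $y$ axis. The second-order cross term between $\xi\,\mathbf l\cdot\mathbf s$ and the Coriolis energy $-\omega l_y$ is $2\omega s_y\langle f_i|\xi G_i|f_i\rangle$. Here $f_i=(x\partial_z-z\partial_x)\psi_i$ and $G_i=(h-\varepsilon_i)^{-1}$. The intermediate $\pi$ orbitals are unoccupied. In the triplet state $\mathbf s\to\mathbf S/2$, so

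$$
\gamma(R)=2\sum_{i=1,2}\int\xi\,f_i\,(G_if_i)\,d^3r . \tag{12}
$$

The rotation generator commutes with $\nabla^2$ and $v_1$. Applying it to the orbital equation gives

$$(h-\varepsilon_i)f_i=\tau_i,\qquad \tau_i=R\,x\,\frac{v_2'(r_2)}{r_2}\,\psi_i .$$

Both $f_i$ and $\tau_i$ are odd in $x$, so we may restrict $h$ to the half-space $x>0$ with a Dirichlet boundary. Its spectrum there begins with the lowest $\pi$ level. By (ii), $G_i=\int_0^\infty e^{-t(h-\varepsilon_i)}dt$ converges, and its kernel is strictly positive by the Feynman-Kac formula. By (i) and (iii), $\tau_i$ has one sign in the half-space. Then $f_i=G_i\tau_i$ and $G_if_i$ have strictly that sign. The integrand of Eq. (12) is even in $x$ and positive wherever $\xi>0$ and $x\ne0$. ∎

Condition (ii) states that the $a^3\Sigma^+$ state lies below the lowest $^3\Pi$ state. Condition (iii) always holds for the nodeless lower orbital. In a homonuclear dimer with non-overlapping wells it also holds for the upper orbital, whose node is the midplane. The positive contributions of the two atoms then add.

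In Li-Cs the node of the upper orbital may cross the Li well, which leaves only a limited possibility of a sign change. Write $\tau=\tau_+-\tau_-$ in terms of its positive and negative parts for $x>0$. Define the positive numbers $A_\pm=\partial_x(G\tau_\pm)(0)$ and $t_\pm=\partial_x(G^2\tau_\pm)(0)/A_\pm$. For $\xi$ concentrated at the nucleus, the contribution of this orbital to Eq. (12) is a positive multiple of

$$(A_+-A_-)(t_+A_+-t_-A_-).$$

It is negative only if $A_-/A_+$ falls between 1 and $t_+/t_-$. A negative $\phi$ would need such a cancellation, and the remainder would still have to outweigh the lower orbital. We therefore predict $\phi>0$ for Li-Cs. We have not proved this for correlated electrons with real atomic cores.

The prediction can be tested with a selection rule of the kind known for $p$-wave collisions of $^6$Li [17]. The only threshold below Li$|1/2,-1/2\rangle\oplus$Cs$|3,3\rangle$ is reached by raising the Li projection by one, which lowers $m_N$ by one and releases 76 MHz. Molecules with $m_N=0$ or $+1$ can decay in the $p$ wave, whose barrier is 43 MHz. Those with $m_N=-1$ must leave with $N\ge3$, through a barrier of at least $16E_6=h\times626$ MHz. If $\phi>0$, the component with suppressed two-body decay is the one at 708.901 G rather than the one at 708.881 G [7].

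In conclusion, the *sr* coupling of two ground-state alkali atoms has an $R^{-6}$ tail in $\gamma$ that is fixed by atomic data, and near threshold it acts through one precession angle. This angle accounts for the Li-Cs triplet structures in closed form. Unlike the constant used so far, it carries over to other vibrational levels, partial waves and isotopologues. Spectroscopy of the level bound by 34 GHz would distinguish the two descriptions by more than 1 MHz. An *ab initio* calculation of $\gamma(R)$ can be compared with experiment through the single integral (5), and would also settle its sign. For spin-polarized Fermi gases, a positive sign favors pairs rotating antiparallel to the short-range electron spin, which bears on the chirality of a $p_x\pm ip_y$ superfluid.

---

[1] H. A. Kramers, Z. Phys. **53**, 422 (1929); J. H. Van Vleck, Phys. Rev. **33**, 467 (1929).

[2] R. M. Herman, Phys. Rev. **136**, A1576 (1964); Z. Wu, T. G. Walker, and W. Happer, Phys. Rev. Lett. **54**, 1921 (1985); T. G. Walker, J. H. Thywissen, and W. Happer, Phys. Rev. A **56**, 2090 (1997).

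[3] U. E. Steiner and Yu. A. Serebrennikov, J. Chem. Phys. **100**, 7503 (1994).

[4] L. Peng *et al.*, arXiv:2603.13211.

[5] C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A **69**, 042712 (2004).

[6] B. Zhu, S. Häfner, B. Tran, M. Gerken, J. Ulmanis, E. Tiemann, and M. Weidemüller, arXiv:1910.12011.

[7] B. Zhu *et al.*, arXiv:1912.01264.

[8] U. Volz and H. Schmoranzer, Phys. Scr. **T65**, 48 (1996).

[9] G. Toh, A. Damitz, C. E. Tanner, W. R. Johnson, and D. S. Elliott, arXiv:1905.02768, Table I.

[10] A. Derevianko, J. F. Babb, and A. Dalgarno, Phys. Rev. A **63**, 052704 (2001); S. G. Porsev and A. Derevianko, J. Chem. Phys. **119**, 844 (2003).

[11] J. P. Burke, C. H. Greene, and J. L. Bohn, Phys. Rev. Lett. **81**, 3355 (1998); B. Gao, Phys. Rev. A **64**, 010701(R) (2001).

[12] R. Pires *et al.*, Phys. Rev. A **90**, 012710 (2014).

[13] J. L. Dunham, Phys. Rev. **41**, 713 (1932).

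[14] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).

[15] E. Arimondo, M. Inguscio, and P. Violino, Rev. Mod. Phys. **49**, 31 (1977).

[16] R. J. LeRoy and R. B. Bernstein, J. Chem. Phys. **52**, 3869 (1970).

[17] F. Chevy *et al.*, Phys. Rev. A **71**, 062710 (2005).
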